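\documentclass[draftclsnofoot,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\SINR}{\mathtt{SINR}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Optimal Cell Association in Heterogeneous Cellular Networks: The Exact Utility and a Guarantee for Biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the best rate that cell association can deliver in a $K$-tier Poisson heterogeneous cellular network, and how much of it is retained by per-tier biasing. The benchmark is the centralized proportional-fair association, which sees every link and every load. We first determine its utility exactly in the limit of strong shadowing, for Shannon rates and arbitrary densities, powers, path loss exponents and noise. The answer is given by a monotone fixed-point equation, which we solve in closed form for the low-SINR rate and a common exponent. We then prove a guarantee that needs no limit. With a common exponent $\alpha$, explicit biases achieve more than one third of the optimal geometric-mean rate, for every number of tiers, every user density and every shadowing law, including none. With unequal exponents the factor depends only on their ratio. For $\alpha=4$ the loss falls below $7\%$ under heavy load and strong shadowing. When each tier has at least one user per base station, the bias of a tier with power $P$ is proportional to $P^{-2/(\alpha+2)}$ and does not depend on any density.
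\end{abstract}

\section{Introduction}
In a heterogeneous cellular network (HCN), the base station (BS) with the strongest signal is often the wrong one to join. A macrocell overpowers the picocells beneath it, collects most of the users, and leaves each of them a small share of its time. There are two remedies. A central controller can examine all links and assign all users jointly. Alternatively, each tier can be given one number, its \emph{bias}, by which users scale the received power before choosing. The first remedy is the best that association can do, and the second is the one in the standards. This paper evaluates the first and proves that the second is never far behind.

\subsection{Motivation and Related Work}
Jo, Sang, Xia and Andrews \cite{Jo} found the distribution of the signal-to-interference-plus-noise ratio (SINR) under arbitrary biases in the $K$-tier Poisson model. They observed that biasing worsens the SINR, so that its benefit must come from the load, and they left the choice of bias open. Later analyses include the load and optimize the bias, using approximations for the cell size or for the utility \cite{Singh13,Singh14,Lin}. These works compare biased rules with one another.

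Ye \emph{et al.} \cite{Ye} studied the centralized problem of maximizing the sum of the logarithms of the user rates. They gave a pricing algorithm for it (see also \cite{Shen}) and found by simulation that well-chosen biases lose very little. The survey \cite{Myths} distinguishes the expected optimum $\E[\max U]$ from the quantity $\max\E[U]$ that stochastic geometry had been able to treat, and it raises the question of the gap between them. It also reports two rules of thumb for co-channel small cells: the best bias is 5--10 dB for a 23 dB power difference, and it is insensitive to density. To our knowledge, neither an expression for the expected optimum nor a bound on the gap that is uniform in the network parameters has been proved.

Several of our tools come from elsewhere. The strong-shadowing limit was introduced in \cite{BKK} for the signals seen by one user. We need it for the entire graph of users and BSs. On that graph we use the cavity method of M\'ezard and Parisi \cite{MP}, in the rigorous form due to Aldous \cite{Aldous}. Related message recursions for matchings and capacitated allocations appear in \cite{Khand,LLM,ELMP}, and our closed form has a precedent in the high-dimensional expansion of random matching \cite{HBM}. Our bound on cell loads is a version of the comonotonic bound for sums of dependent risks \cite{Dhaene}.

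\subsection{Contributions}
First, we compute the \emph{expected centralized optimum} under strong lognormal shadowing (Theorem~\ref{thm:exact}). The result holds at every user density and accounts exactly for the random number of users in each cell. For the low-SINR rate and a common path loss exponent, it reduces to the minimum of an explicit function of one variable (Corollary~\ref{cor:closed}).

Next, we bound the \emph{optimality gap of biasing} in the model of \cite{Jo}, with any shadowing or none (Theorem~\ref{thm:bias}). For a common exponent, the centralized controller gains less than a factor $3$ in geometric-mean rate, whatever the other parameters. Its gain over unbiased association, in contrast, is unbounded.

Finally, we give the \emph{biases in closed form} (Corollary~\ref{cor:bias}), which accounts for both rules of thumb. We also show that in a loaded network the optimal rate is governed by a single \emph{effective BS density} (Corollary~\ref{cor:eff}).

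As in \cite{Jo,Ye}, every BS transmits at all times. Load therefore enters through the sharing of resources and not through the interference.

\section{Downlink System Model}
The BSs of tier $k\in\{1,\dots,K\}$ form a Poisson point process (PPP) of density $\lambda_k$ in the plane, with transmit power $P_k$ and path loss exponent $\alpha_k>2$. The users form a PPP of density $\lambda_u$. These processes are independent. We write $k(x)$ for the tier of BS $x$, and
\[
\delta_k=\frac2{\alpha_k},\qquad \nu_k=\frac{\lambda_u}{\lambda_k},\qquad \beta=\frac{\max_k\alpha_k}{\min_k\alpha_k}.
\]
User $u$ receives the power $S_{ux}=P_k\chi_{ux}|u-x|^{-\alpha_k}$ from a tier-$k$ BS $x$. The shadowing variables $\chi_{ux}>0$ are independent, and their law depends only on the tier. We normalize $\E\chi^{\delta_k}=1$, absorbing the constant into $P_k$. The case $\chi\equiv1$ has no shadowing. \emph{Lognormal shadowing} means $\chi=\exp(\sigma Z-\delta_k\sigma^2/2)$ with $Z$ standard normal.

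Let $T_u=W+\sum_xS_{ux}$, where $W\ge0$ is the noise power. As in \cite{Ye}, rates are computed from the fading-averaged powers, so $\SINR_{ux}=S_{ux}/(T_u-S_{ux})$. The link rate and its logarithm are
\begin{equation}
c_{ux}=\frac{S_{ux}}{T_u}\,\psi(\SINR_{ux}),\qquad w_{ux}=\ln c_{ux}.
\end{equation}
We consider two choices of $\psi$.
\begin{itemize}
\item The \emph{Shannon rate} $c=\ln(1+\SINR)$ has $\psi(g)=(1+1/g)\ln(1+g)$.
\item The \emph{linear rate} $c=\SINR/(1+\SINR)$ has $\psi\equiv1$. It is a lower bound on the Shannon rate and is tight at low SINR.
\end{itemize}
In both cases $\psi$ is nondecreasing and $1\le\psi(g)\le1+\ln(1+g)$. In particular,
\begin{equation}\label{eq:mono}
S_{ux}\ge S_{uy}\quad\Longrightarrow\quad w_{ux}-w_{uy}\ge\ln(S_{ux}/S_{uy}).
\end{equation}

Throughout, $\E$ refers to a typical user and $\E_k$ to a typical tier-$k$ BS, each placed at the origin. We write $G_r$ for a Gamma$(r,1)$ variable, $\Poi(y)$ for a Poisson variable of mean $y$, and $\gamma$ for Euler's constant. We use the Mecke formula \cite{LP} freely. It gives the mass transport identity
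\begin{equation}\label{eq:mtp}
\E\sum_xh(0,x)=\sum_k\nu_k^{-1}\,\E_k\sum_uh(u,0)
\end{equation}
for translation-invariant $h\ge0$.

By the mapping theorem, the tier-$k$ powers at the typical user form a PPP on $(0,\infty)$ in which the mean number of points above $s$ is
\begin{equation}
\Lambda_k(s)=a_ks^{-\delta_k},\qquad a_k=\pi\lambda_kP_k^{\delta_k}.
\end{equation}
This holds \emph{for every shadowing law} (see, e.g., \cite{BKK}). We also write $\Lambda_k(\mathrm ds)$ for the intensity measure, and $\Lambda=\sum_k\Lambda_k$. Likewise, the link powers at a typical tier-$k$ BS form a PPP of intensity $\nu_k\Lambda_k$.

The \emph{profile} of the typical user is its list of powers $S_1>S_2>\cdots$, with tiers $k_j$ and log-rates $w_j$. Each $w_j$ is integrable, because $\Lambda(S_j)$ has the law of $G_j$, the total $T\ge S_1$ has a finite moment of small positive order, and $\SINR_j\le S_1/S_2$.

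\subsection{Cell Association and Utility}
A BS with $N$ users gives each a fraction $1/N$ of its time, which is optimal for logarithmic utility \cite{Ye}. Put
\[
f(n)=n\ln n,\qquad d_n=f(n)-f(n-1),\qquad f^*(p)=\max_{n\ge0}\{np-f(n)\},
\]
so that $0=d_1<d_2<\cdots$ and $d_n\le1+\ln n$. For the users in a square $Q$, the centralized optimum is
\begin{equation}
V(Q)=\max_J\Big\{\sum_{u\in Q}w_{u,J(u)}-\sum_xf(N_x)\Big\}.
\end{equation}
Here $J$ ranges over all maps from these users to BSs, and $N_x$ counts the users mapped to $x$. Since $f$ is superadditive, $V$ is subadditive, and the limit
\begin{equation}
U^*=\lim_{|Q|\to\infty}\frac{\E V(Q)}{\lambda_u|Q|}
\end{equation}
exists. Thus $e^{U^*}$ is the largest achievable geometric-mean user rate. A rule or a family of prices is called \emph{stationary} if it commutes with translations.

\begin{lemma}\label{lem:dual}
For every stationary association $J$ and all bounded stationary prices $p_x\ge0$, we have $U(J)\le U^*\le D(p)$, where
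\begin{align}
U(J)&=\E w_{0,J(0)}-\sum_k\nu_k^{-1}\E_kf(N_0),\label{eq:U}\\
D(p)&=\E\max_x(w_{0x}-p_x)+\sum_k\nu_k^{-1}\E_kf^*(p_0).\label{eq:D}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:mtp}, $U(J)$ is the mean log-rate of the typical user. Applying $J$ only to the users in $Q$ lowers no rate, which gives the first inequality.

For the second, let $p_x\le\bar p$ and $p'_x=p_x1\{x\in Q\}$. Since $f^*(0)=0$,
\[
V(Q)\le\sum_{u\in Q}\max_x(w_{ux}-p'_x)+\sum_{x\in Q}f^*(p_x).
\]
By \eqref{eq:mono}, each maximum involves only the finitely many BSs whose power is within a factor $e^{\bar p}$ of the user's strongest. Replacing $p'$ by $p$ changes the maximum by at most $\bar p$, and only if one of these BSs is outside $Q$. That event has vanishing probability for users far from the boundary.
\end{proof}

\subsection{Biased Association and Cell Load}
Given biases $B=(B_1,\dots,B_K)$, each user joins the BS $x^*$ that maximizes $B_{k(x)}S_{ux}$. We denote the utility of this rule by $U(B)$. The mean load of a tier-$k$ BS and the probability of joining tier $k$ are \cite{Jo}
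\begin{equation}\label{eq:mk}
m_k=\nu_k\int\exp\Big\{-\sum_j\Lambda_j(B_ks/B_j)\Big\}\Lambda_k(\mathrm ds),\qquad \A_k=\frac{m_k}{\nu_k}.
\end{equation}
The law of the load is not known. The following bound on it holds for all shapes that the cells may take.

\begin{lemma}\label{lem:load}
Under biased association, the load of a typical tier-$k$ BS is mixed Poisson with a random mean $\Xi$ that satisfies $\E\phi(\Xi)\le\E\phi(Z_k)$ for every convex $\phi$, where $Z_k=m_kG_1^\beta/\Gamma(1+\beta)$.
\end{lemma}
\begin{proof}
Describe a user by $z$, the pair formed by its position and its shadowing toward the typical BS. These pairs form a PPP, of intensity $\mu$ say. Given all BS positions, users choose independently. The load is therefore conditionally Poisson with mean $\Xi=\int q\,\mathrm d\mu$, where $q(z)\in[0,1]$ is the conditional probability of choosing the typical BS.

If $s$ is the power of link $z$, put $v(z)=\nu_k\Lambda_k(s)$. Under $\mu$, the variable $v$ is distributed as Lebesgue measure on $(0,\infty)$. As in \eqref{eq:mk}, $\E q(z)=e^{-\tau(v)}$, where $\tau(v)$ is a positive combination of the powers $v^{\delta_j/\delta_k}$. The users with $v\le b$ contribute at most $b$ to $\Xi$. Hence
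\[
\E(\Xi-b)_+\le\E\int_{v>b}q\,\mathrm d\mu=\int_b^\infty e^{-\tau(v)}\mathrm dv,\qquad b\ge0.
\]
Now $\Pp[Z_k>v]=\exp(-cv^{1/\beta})$ for some $c>0$, and $\tau(v)/v^{1/\beta}$ is nondecreasing. So $e^{-\tau(v)}-\Pp[Z_k>v]$ changes sign at most once, from positive to negative, and its integral is $m_k-m_k=0$. It follows that $\E(\Xi-b)_+\le\E(Z_k-b)_+$ for all $b\ge0$. Since the means agree, this is the convex order.
\end{proof}

\section{Optimal Association}
Under an optimal association, one user's choice depends on the loads of the BSs it hears. Those loads depend on the choices of other users, and so on without end. This chain of dependence can be summed exactly when shadowing is strong.

\subsection{General Case and Main Result}
Let $n(p)=\#\{n\ge1:d_n\le p\}$. For distribution functions $F_1,\dots,F_K$ that vanish on the negative axis, consider the equations, for $p\ge0$,
\begin{align}
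M_k(p)&=\nu_k\,\E\sum_{j:\,k_j=k}\ \prod_{i\ne j}\big[1-F_{k_i}(p+w_i-w_j)\big],\label{eq:M}\\
F_k(p)&=\Pp\big[\Poi(M_k(p))<n(p)\big].\label{eq:F}
\end{align}
The expectation is over the profile of one user, so the equations involve no geometry. One may read $F_k$ as the law of the congestion price of a tier-$k$ BS, and $M_k(p)$ as the mean number of users willing to pay it more than $p$.

\begin{theorem}\label{thm:exact}
For either rate, the iteration of \eqref{eq:M}--\eqref{eq:F} started from $F_k(p)=1\{p\ge0\}$ decreases to a solution in which every $F_k$ is a distribution function. Given the profile, draw independent prices $\rho_j\sim F_{k_j}$, and let $J$ maximize $w_j-\rho_j$. Under lognormal shadowing,
\begin{equation}\label{eq:exact}
\lim_{\sigma\to\infty}U^*=\E w_J-\sum_{k=1}^K\frac1{\nu_k}\sum_{n\ge1}d_n\,\Pp\big[\Poi(M_k(d_n))\ge n\big].
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{app:exact}.\end{proof}

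The profile has the same law for all $\sigma$. The limit therefore leaves every single-user SINR statistic unchanged and removes only the dependence between users. The proof also shows that \eqref{eq:exact} is approached by rules in which each user consults a bounded neighborhood in the graph of strong links.

\subsection{Special Case: Linear Rate, Equal Path Loss Exponents}
Let $\alpha_k=\alpha$, $\delta=2/\alpha$ and $a=\sum_ka_k$. Let $\bar m_k=\lambda_uP_k^\delta/\sum_j\lambda_jP_j^\delta$ be the mean load without biasing, and put $U_0=\E\ln(S_1/T)$.

\begin{corollary}\label{cor:closed}
For the linear rate and lognormal shadowing,
\begin{equation}\label{eq:closed}
\lim_{\sigma\to\infty}U^*=U_0+\min_{\theta>0}\Big\{\sum_k\frac{H(\theta\bar m_k)}{\nu_k}-\frac{1+\ln\theta}{\delta}\Big\},
\end{equation}
where $H(y)=\sum_{n\ge1}\E\big(\delta^{-1}\ln(y/G_n)-d_n\big)_+$.
\end{corollary}
\begin{proof}
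We use the description in Appendix~\ref{app:exact}, in which each BS accepts some of the bids of its neighbors. Let $Y=\max_j(\ln S_j-\rho_j)$, and define $\theta$ by $a/\theta=\sum_ka_k\int e^{-\delta p}\,\mathrm dF_k(p)$. The Poisson void probability shows that $ae^{-\delta Y}$ has the law of $\theta G_1$.

A user linked to a BS with power $s$ bids $b=\ln s-Y$, where $Y$ comes from its other links. The term $\ln T$ cancels. At a tier-$k$ BS, the pairs $(b,Y)$ thus form a PPP with product intensity
\[
\nu_ka_k\,\delta e^{-\delta b}\,\mathrm db\ \otimes\ e^{-\delta y}\,\Pp[Y\in\mathrm dy].
\]
This has two consequences. First, $M_k(p)=\theta\bar m_ke^{-\delta p}$, so the $n$th largest bid has the law of $\delta^{-1}\ln(\theta\bar m_k/G_n)$. The accepted bids therefore exceed $f(N_0)$ by $H(\theta\bar m_k)$ in expectation. Second, given the bids, each attached variable $ae^{-\delta Y}$ has the law of $\theta G_2$, so the attached $Y$ has mean $(\ln a-\ln\theta-1+\gamma)/\delta$.

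Each user is served once, so $\sum_k\E_kN_0/\nu_k=1$. Writing $\ln s=b+Y$ and using \eqref{eq:mtp}, we find that \eqref{eq:exact} equals
\[
\sum_k\frac{H(\theta\bar m_k)}{\nu_k}+\frac{\ln a-\ln\theta-1+\gamma}\delta-\E\ln T.
\]
Since $\E\ln S_1=(\ln a+\gamma)/\delta$, this is the expression in \eqref{eq:closed} at our $\theta$. That expression is convex in $\ln\theta$. Moreover $\delta yH'(y)=\E_kN_0$ at $y=\theta\bar m_k$, so its derivative vanishes at our $\theta$.
\end{proof}

At the minimizing $\theta$, the loads of the asymptotically optimal rule have the explicit law
\begin{equation}\label{eq:loadlaw}
\Pp_k[N_0\ge n]=\Pp\big[G_n<\theta\bar m_ke^{-\delta d_n}\big].
\end{equation}

\section{Optimality Gap of Biasing}
From now on the shadowing law is arbitrary unless stated otherwise. We call the biases $B_k=e^{-p_k}$ \emph{balanced} if, for all $k$,
\begin{equation}\label{eq:bal}
p_k\ge0,\qquad m_k\le\max(1,e^{p_k-1}),\quad\text{with equality when }p_k>0.
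\end{equation}
Thus a tier with less than one user per BS has bias $1$, and a tier with more has bias $1/(em_k)$. By \eqref{eq:mk}, the condition involves neither the noise, nor the rate function, nor the shadowing law.

\subsection{General Case and Main Result}
Define $\kappa(y)=\E\ln(1+\Poi(y))$ and
\begin{equation}
\Delta_\beta(m)=\E\,\kappa\Big(\frac{m\,G_{1+\beta}^\beta}{\Gamma(1+\beta)}\Big)-\ln^+m .
\end{equation}

\begin{theorem}\label{thm:bias}
Balanced biases exist. For all densities, powers, exponents, noise levels and shadowing laws, they satisfy
\begin{equation}\label{eq:gap}
U^*-U(B)\le\varepsilon+\sum_k\A_k\Delta_\beta(m_k)\le\varepsilon+\Delta_\beta(1),
\end{equation}
where $\varepsilon=0$ for the linear rate and $\varepsilon\le1/5$ for the Shannon rate. In particular, with equal exponents,
\begin{equation}\label{eq:three}
e^{U^*}<3\,e^{U(B)},
\end{equation}
and $\Delta_1(m)\to1-\gamma$ as $m\to\infty$. Under lognormal shadowing, for any exponents,
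\begin{equation}\label{eq:gaplim}
\limsup_{\sigma\to\infty}\,[U^*-U(B)]\le\varepsilon+\sum_k\A_k\big[\kappa(m_k)-\ln^+m_k\big],
\end{equation}
and the bracket is at most $\ln(1+1/m_k)$ when $m_k\ge1$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:bias}.\end{proof}

The two terms in \eqref{eq:gap} have different origins. The term $\Delta_\beta$ is the cost of ignoring the differences in load within a tier. The term $\varepsilon$ is the cost of biasing received power rather than rate. For the Shannon rate, the proof gives
\begin{equation}\label{eq:eps}
\varepsilon\le\max_kC(\delta_k),\qquad C(\delta)=\sup_{g>0}\,g^{-\delta}\Big[\frac{\psi(g)^\delta-1}\delta-\ln\psi(g)\Big],
\end{equation}
and $\varepsilon\le C(\delta)\sin(\pi\delta)/(\pi\delta)$ when the exponents are equal.

\subsection{Special Case: Equal Path Loss Exponents}
\begin{corollary}\label{cor:bias}
Let $\alpha_k=\alpha$. Put $y_k=\theta P_k^\delta$ and
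\[
p_k=\Big(\min\Big\{\frac{\ln y_k}\delta,\ \frac{1+\ln y_k}{1+\delta}\Big\}\Big)_+,
\]
where $\theta$ solves $\sum_k\lambda_ky_ke^{-\delta p_k}=\lambda_u$. Then $B_k=e^{-p_k}$ is balanced. Suppose moreover that the network is \emph{loaded}, meaning that
\begin{equation}\label{eq:loaded}
\lambda_uP_k^{2/(\alpha+2)}\ge\sum_j\lambda_jP_j^{2/(\alpha+2)}\quad\text{for all }k.
\end{equation}
Then, up to an irrelevant common factor, balanced biases are given by
\begin{equation}\label{eq:rule}
B_k=P_k^{-2/(\alpha+2)}.
\end{equation}
\end{corollary}
\begin{proof}
With equal exponents, \eqref{eq:mk} reads $m_k=\lambda_u(P_kB_k)^\delta/\sum_j\lambda_j(P_jB_j)^\delta$. The equation for $\theta$ has a solution by continuity, and it gives $m_k=y_ke^{-\delta p_k}$. Condition \eqref{eq:bal} follows by checking the ranges $y_k\le1$, $1\le y_k\le e^\delta$ and $y_k\ge e^\delta$. Under \eqref{eq:rule}, $m_k$ is the ratio of the two sides of \eqref{eq:loaded}. Hence $m_k\ge1$ and $B_km_k$ does not depend on $k$, so $B$ can be rescaled to $B_k=1/(em_k)$.
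\end{proof}

In a loaded network, the guarantee also holds against a stronger competitor, one that serves each user from several BSs and shares time arbitrarily.

\begin{corollary}\label{cor:eff}
Assume equal exponents and \eqref{eq:loaded}, let $B$ be given by \eqref{eq:rule}, and put $\bar\Delta=\sum_k\A_k\Delta_1(m_k)$.

(i) Let $t_{ux}\ge0$ be stationary time shares with $\sum_ut_{ux}\le1$, and let $r_u=\sum_xt_{ux}c_{ux}$. Then $\E\ln r_0\le U(B)+\varepsilon+\bar\Delta$.

(ii) The optimum satisfies
\begin{equation}\label{eq:eff}
U_0-\bar\Delta\le U^*-\ln\frac{\lambda_{\rm eff}}{\lambda_u}\le\E w_1,\qquad
\lambda_{\rm eff}=\frac{\big(\sum_k\lambda_kP_k^{2/(\alpha+2)}\big)^{1+\alpha/2}}{\big(\sum_k\lambda_kP_k^{2/\alpha}\big)^{\alpha/2}}.
\end{equation}
\end{corollary}
\begin{proof}
Let $\bar U=\E w_{0,x^*}-\sum_k\A_k\ln m_k$. Appendix~\ref{app:bias} shows that $\bar U-\bar\Delta\le U(B)\le U^*\le\bar U+\varepsilon$, and that $\E\max_x(w_{0x}-\ln m_{k(x)})=\bar U+\varepsilon$.

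For (i), we have $r_0\le X\max_x(c_{0x}/m_{k(x)})$, where $X=\sum_xt_{0x}m_{k(x)}$. By \eqref{eq:mtp}, $\E X\le\sum_k\A_k=1$. Hence $\E\ln X\le0$ and $\E\ln r_0\le\bar U+\varepsilon$.

For (ii), first take the linear rate, and let $L=\sum_k\lambda_kP_k^{2/(\alpha+2)}$. The largest biased power has mean logarithm $(\gamma+\ln\pi L)/\delta$, and $B_km_k=\lambda_u/L$. Comparing with $\E\ln S_1=(\gamma+\ln a)/\delta$ gives $\bar U=U_0+\ln(\lambda_{\rm eff}/\lambda_u)$, which proves \eqref{eq:eff}. Passing to the Shannon rate adds between $0$ and $\ln\psi(\SINR_1)$ to each user's log-rate, and $\E w_1=U_0+\E\ln\psi(\SINR_1)$.
\end{proof}

When $W=0$, both $U_0$ and $\E w_1$ depend on $\alpha$ alone. This is the invariance of the SINR found in \cite{Jo}, and \eqref{eq:eff} is its counterpart for rate. Up to a factor bounded in terms of $\alpha$, the best achievable geometric-mean rate is $\lambda_{\rm eff}/\lambda_u$.

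Biasing is needed to reach this rate. Take a loaded two-tier network with $W=0$ and $\lambda_1P_1^\delta=\lambda_2P_2^\delta$. Without biasing, the mean loads are $\lambda_u/(2\lambda_k)$, and Jensen's inequality in \eqref{eq:U} bounds the geometric-mean rate by $2e^{\E w_1}\sqrt{\lambda_1\lambda_2}/\lambda_u$. On the other hand, $\lambda_{\rm eff}\ge2^{-\alpha/2}\lambda_2$. The loss from not biasing thus grows at least like $\sqrt{\lambda_2/\lambda_1}$.

\section{Numerical Results}
The numbers below are evaluations of the preceding formulas at $\alpha=4$. No theorem depends on them.

\textbf{The bias.} Rule \eqref{eq:rule} sets the bias to one third of the power difference in dB. For the 23 dB difference considered in \cite{Myths}, this is 7.7 dB at every density for which the network is loaded, in agreement with both rules of thumb.

\textbf{The guarantee.} Maximizing over $g$ in \eqref{eq:eps} gives $C(1/2)\approx0.093$, so $\varepsilon<0.06$. For the Shannon rate, Theorem~\ref{thm:bias} then bounds the ratio $e^{U^*}/e^{U(B)}$ as follows.
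\begin{center}
\begin{tabular}{l|cc}
 & any load & all $m_k\to\infty$\\\hline
any shadowing & 2.60 & 1.63\\
$\sigma\to\infty$ & 1.89 & 1.07
\end{tabular}
\end{center}

\textbf{The exact gain of centralization.} Take one tier, one user per BS on average, the linear rate, and $\sigma\to\infty$. The minimum in \eqref{eq:closed} occurs at $\theta\approx1.56$ and gives $U^*\approx U_0-0.426$. Biasing has no effect with one tier, and it yields $U_0-\kappa(1)\approx U_0-0.573$. The controller therefore gains $16\%$, so the constant in \eqref{eq:three} cannot be replaced by $1$. By \eqref{eq:loadlaw}, the fraction of empty BSs falls from $0.37$ to $0.21$.

\section{Conclusions}
We have computed the expected utility of the optimal centralized association in a Poisson HCN under strong shadowing. We have also proved that explicit per-tier biases are within a constant factor of the optimum at any level of shadowing. The exact optimum at finite shadowing and the best constant in \eqref{eq:three} remain open. So does the case in which empty BSs fall silent, where the association also changes the interference.

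\appendices
\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}
We solve the problem on a tree, exhibit prices that certify the solution, and transfer both to the network through Lemma~\ref{lem:dual}.

\subsection{Messages on a Tree}
Construct a random bipartite tree, rooted at a user or at a BS, as follows. Each user has children of tier $k$ whose link powers form a PPP of intensity $\Lambda_k$. Each tier-$k$ BS has user children whose link powers form a PPP of intensity $\nu_k\Lambda_k$. All these processes are independent. A user's log-rates are computed from all of its links, including the link to its parent.

By the Mecke formula the tree is unimodular \cite{AL}, with users and tier-$k$ BSs in the proportions $\lambda_u:\lambda_k$. So \eqref{eq:mtp} holds on the tree, and an almost sure property of the root holds at every vertex. We define $U$ and $D$ on the tree by \eqref{eq:U} and \eqref{eq:D}.

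Consider a family $\mathbf b$ of real \emph{bids}, finitely many of them positive. Let $b_{(n)}$ be the $n$th largest positive bid, or $0$ if there is none. Define
\[
\rho(\mathbf b)=\min_{n\ge1}\max(d_n,b_{(n)}),\qquad N(\mathbf b)=\#\{n:b_{(n)}>d_n\}.
\]
The function $\rho$ is nondecreasing in the bids, and for $p\ge0$,
\begin{equation}\label{eq:rho}
\rho(\mathbf b)\le p\iff\#\{\text{bids}>p\}<n(p).
\end{equation}
Call the $N=N(\mathbf b)$ largest bids \emph{accepted}. With $b_{(0)}=\infty$ and $d_0=0$, we have $\rho(\mathbf b)=\min(b_{(N)},d_{N+1})$. It follows that
\begin{align}
&d_N\le\rho(\mathbf b)\le d_{N+1},\label{eq:f1}\\
&\rho(\mathbf b\setminus b)\le\rho(\mathbf b)\le b\quad\text{if $b$ is accepted},\label{eq:f2}\\
&\rho(\mathbf b\setminus b)=\rho(\mathbf b)\ge b\quad\text{otherwise}.\label{eq:f3}
\end{align}

Starting from $\rho_{x\to u}=0$, iterate on all links the recursion
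\begin{equation}\label{eq:bp}
b_{u\to x}=w_{ux}-\max_{y\ne x}(w_{uy}-\rho_{y\to u}),\qquad
\rho_{x\to u}=\rho\big((b_{v\to x})_{v\ne u}\big).
\end{equation}
Both maps are nondecreasing, so the messages increase. At each stage, the prices sent to the root user depend on disjoint subtrees. They are therefore independent of one another and of its link powers, given the tiers. Likewise, the bids sent to a BS by its children form a PPP. By the Mecke formula and \eqref{eq:rho}, the laws of the messages evolve according to \eqref{eq:M}--\eqref{eq:F}.

We next show that the messages stay finite. Choose $p_0$ with $\Pp[\Poi(2\nu_k)<n(p_0)]\ge1/2$ for all $k$. Suppose that $F_k(p_0)\ge1/2$ for all $k$, as is true initially. For $p\ge p_0$, every factor with $i<j$ in \eqref{eq:M} is at most $1/2$. Therefore
\begin{equation}\label{eq:Mb}
M_k(p)\le\nu_k\sum_{j\ge1}2^{-(j-1)}=2\nu_k,\qquad p\ge p_0,
\end{equation}
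and the next iterate again has $F_k(p_0)\ge1/2$. For $p=0$, \eqref{eq:mono} shows that every factor with $S_i\ge e^{p_0}S_j$ is at most $1/2$. Since $\Lambda(e^{p_0}s)\ge e^{-p_0}\Lambda(s)$,
\[
M_k(0)\le\nu_k\int e^{-\Lambda(e^{p_0}s)/2}\,\Lambda_k(\mathrm ds)\le2e^{p_0}\nu_k.
\]

These bounds are uniform over the iterations. The messages thus have finite limits, and each BS receives finitely many positive limiting bids. Since $w_j\to-\infty$ and $d_n\to\infty$, only finitely many terms matter in each maximum and minimum in \eqref{eq:bp}. So the limits satisfy \eqref{eq:bp}, and their laws satisfy \eqref{eq:M}--\eqref{eq:F}. By \eqref{eq:Mb} and $n(p)\ge\lfloor e^{p-1}\rfloor$, the prices have all exponential moments.

\subsection{Optimality on the Tree}
Let $J(u)$ maximize $w_{ux}-\rho_{x\to u}$ over $x$, and let $p_x=\rho((b_{u\to x})_u)$, computed from all the bids at $x$. There are almost surely no ties in the definition of $J$. Indeed, $w_{ux}-w_{uy}$ is strictly increasing in $S_{ux}$, the intensities $\Lambda_k$ have no atoms, and the incoming prices are independent of the powers.

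Thus $b_{u\to x}\ne\rho_{x\to u}$ on every link, and $J(u)=x$ exactly when $b_{u\to x}>\rho_{x\to u}$. By \eqref{eq:f2} and \eqref{eq:f3}, this happens exactly when the bid is accepted. The load of the root BS therefore satisfies $\Pp_k[N_0\ge n]=\Pp[\Poi(M_k(d_n))\ge n]$. Also $w_1-\rho_1\le w_J\le w_1$, so $w_J$ is integrable. Hence $U(J)$ is finite and equals the right side of \eqref{eq:exact}.

If $J(u)=x$, then \eqref{eq:f2} at $x$ and \eqref{eq:f3} at the other neighbors of $u$ give
\[
w_{ux}-p_x\ge w_{ux}-b_{u\to x}=\max_{y\ne x}(w_{uy}-p_y).
\]
By \eqref{eq:f1}, $f^*(p_x)=N_xp_x-f(N_x)$. Substituting these two facts into \eqref{eq:D} and cancelling the payments by \eqref{eq:mtp}, we obtain
\begin{equation}\label{eq:tight}
D(p)=U(J)\quad\text{on the tree}.
\end{equation}

\subsection{Local Convergence}
Fix $\eta>0$ and an integer $r$, and keep only the links with power above $\eta$. We claim that the ball of radius $r$ around the typical user or BS, marked with tiers and powers, converges in total variation to the corresponding ball of the tree as $\sigma\to\infty$.

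Let $\varphi_k(y)=\Pp[P_k\chi|y|^{-\alpha_k}>\eta]$ be the probability of a link at displacement $y$. The norm $\|\varphi_k\|_1$ does not depend on $\sigma$. With $\chi'$ an independent copy of $\chi$,
\[
\frac{\|\varphi_k\|_2^2}{\|\varphi_k\|_1}=\E\min(\chi,\chi')^{\delta_k}\le\big(\E\chi^{\delta_k/2}\big)^2=e^{-\delta_k^2\sigma^2/4}\longrightarrow0.
\]

Embed the first $r$ generations of the truncated tree in the plane, by generating the children of each vertex from a fresh copy of the spatial model. Given the shape and the tiers, the displacements along the links are independent, with densities $\varphi_k/\|\varphi_k\|_1$. Then join each nonadjacent user--BS pair by an \emph{extra link}, independently, with the probability given by $\varphi_k$.

In a breadth-first exploration of the true network, the new neighbors of a vertex form the same PPP as in the tree, thinned by the requirement of having no link to a vertex explored earlier. Links to vertices that are already discovered but unexplored are independent, with probabilities given by $\varphi_k$. So the two balls can be coupled to agree unless there is an extra link.

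In any pair, one vertex is not an ancestor of the other. Integrating over its displacement and applying the Cauchy--Schwarz inequality bounds the probability of an extra link by $\max_{k,k'}\|\varphi_k\|_2\|\varphi_{k'}\|_2/\|\varphi_{k'}\|_1$, which tends to $0$. The expected number of pairs is finite and does not depend on $\sigma$. This proves the claim.

Call a function of such a ball \emph{local}. By martingale convergence, every measurable function of the rooted tree is a limit in probability of local functions. A local function is also defined on the network, where it is stationary. The profile has the same law on the tree and in the network for every $\sigma$. Hence each $w_j$ is approximated in probability by local functions, uniformly in $\sigma$.

\subsection{Transfer to the Network}
\emph{Upper bound.} On the tree, $D(\min(p,\bar p))\to D(p)$ as $\bar p\to\infty$, by dominated convergence. Fix $\bar p$. For prices in $[0,\bar p]$, the maximum in \eqref{eq:D} lies in $[w_1-\bar p,w_1]$ and involves only the BSs with $S_j\ge e^{-\bar p}S_1$. Their number is finite, with a law that does not depend on $\sigma$.

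Using \eqref{eq:mtp}, we can therefore approximate $\min(p,\bar p)$ by local prices $\tilde p\in[0,\bar p]$ while changing $D$ on the tree arbitrarily little. For the same reasons, local convergence shows that $D(\tilde p)$ in the network tends to its value on the tree. Lemma~\ref{lem:dual} and \eqref{eq:tight} give $\limsup_\sigma U^*\le U(J)$.

\emph{Lower bound.} Let $L_\ell$ be the number of users that rank the typical tier-$k$ BS among their $\ell$ strongest. A user linked with power $s$ does so with probability $h(s)=\Pp[\Poi(\Lambda(s))<\ell]$. Two users both do so with probability at most $\sqrt{h(s)h(s')}$. Hence, on the tree and for every $\sigma$,
\begin{equation}\label{eq:ui}
\E_kL_\ell(L_\ell-1)\le\Big(\nu_k\int_0^\infty\sqrt{\Pp[\Poi(t)<\ell]}\,\mathrm dt\Big)^2<\infty.
\end{equation}
Moreover, the mean number of these users with link power below $\eta$ tends to $0$ as $\eta\to0$, uniformly in $\sigma$.

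On the tree, let $J_\ell(u)=J(u)$ if that BS is among the $\ell$ strongest for $u$, and let $J_\ell(u)$ be the strongest BS otherwise. Then $w_J\le w_{J_\ell}\le w_1$, and the load under $J_\ell$ exceeds the load under $J$ by at most $L_1$. Dominated convergence gives $U(J_\ell)\to U(J)$.

Now fix $\ell$, and approximate the rank chosen by $J_\ell$ by a local function with values in $\{1,\dots,\ell\}$. This defines a rule $\tilde J$ whose log-rates lie in $[w_\ell,w_1]$ and whose loads are at most $L_\ell$. By \eqref{eq:mtp} and \eqref{eq:ui}, $U(\tilde J)$ on the tree can be made arbitrarily close to $U(J_\ell)$.

Outside an event of uniformly small probability, the load under $\tilde J$ is a local function. Local convergence and the uniform integrability given by \eqref{eq:ui} show that $U(\tilde J)$ in the network tends to its value on the tree. Lemma~\ref{lem:dual} gives $\liminf_\sigma U^*\ge U(J)$. \hfill$\square$

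\section{Proof of Theorem~\ref{thm:bias}}\label{app:bias}
\subsection{Balanced Biases and the Converse}
For $p\ge0$, let $\hat f(p)=\sup_{m\ge0}(mp-m\ln^+m)$. This equals $p$ on $[0,1]$ and $e^{p-1}$ beyond, and $f^*\le\hat f$. The function
\[
\E\max_j(\ln S_j-p_{k_j})+\sum_k\hat f(p_k)/\nu_k
\]
is convex and coercive on $[0,\infty)^K$. Its partial derivatives are $(\max(1,e^{p_k-1})-m_k)/\nu_k$. Any minimizer therefore satisfies \eqref{eq:bal}, so balanced biases exist. For them, $\hat f(p_k)=m_kp_k-m_k\ln^+m_k$.

Define
\[
\varepsilon=\E\Big[\max_x\big(w_{0x}-p_{k(x)}\big)-\big(w_{0,x^*}-p_{k(x^*)}\big)\Big].
\]
This depends only on the law of the profile, and it vanishes for the linear rate. Applying Lemma~\ref{lem:dual} with the prices $p_{k(x)}$ gives
\begin{equation}\label{eq:conv}
U^*\le\E w_{0,x^*}-\sum_k\A_k\ln^+m_k+\varepsilon.
\end{equation}

\subsection{The Load Term}
The function $y\mapsto\E f(\Poi(y))=y\kappa(y)$ is convex, because $f$ is. By Lemma~\ref{lem:load},
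\[
\frac{\E_kf(N_0)}{m_k}\le\frac{\E[Z_k\kappa(Z_k)]}{m_k}=\Delta_\beta(m_k)+\ln^+m_k,
\]
since weighting $G_1$ by $G_1^\beta$ produces $G_{1+\beta}$. Together with \eqref{eq:U} and \eqref{eq:conv}, this proves the first inequality in \eqref{eq:gap}.

Jensen's inequality gives $\ln y\le\kappa(y)\le\ln(1+y)$. Also
\[
0\le\kappa'(y)=\E\ln\Big(1+\frac1{1+\Poi(y)}\Big)\le\frac1y.
\]
Hence $\Delta_\beta$ increases on $(0,1]$ and decreases on $[1,\infty)$, which proves the second inequality in \eqref{eq:gap}. For $\beta=1$, the limit at infinity is $\E\ln G_2=1-\gamma$. Since $\Poi(G_1)$ is geometric,
\[
\Delta_1(1)=\sum_{n\ge2}2^{-n-1}n\ln n<0.894.
\]
As $0.894+0.2<\ln3$, inequality \eqref{eq:three} will follow from $\varepsilon\le1/5$.

On the tree of Appendix~\ref{app:exact}, the children of a BS make their biased choices independently, so the load of the root is $\Poi(m_k)$. Outside an event of uniformly small probability, this load is a local function. In the network, its second moment is bounded uniformly in $\sigma$ by Lemma~\ref{lem:load}. Thus $\E_kf(N_0)\to m_k\kappa(m_k)$, and \eqref{eq:gaplim} follows from \eqref{eq:conv}.

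\subsection{The Shannon Term}
Consider a tier-$k$ BS $x\ne x^*$ received with power $s$. Let $I$ be the noise plus the total power of the other BSs, and let $B_ks_k$ be the largest biased power among them. Then $s<s_k$. Since $\psi\ge1$ is nondecreasing,
\[
\big(w_{0x}-p_k\big)-\big(w_{0,x^*}-p_{k(x^*)}\big)\le h_k-\ln(s_k/s),\qquad h_k=\ln\psi(s_k/I).
\]
Bound the maximum in $\varepsilon$ by the sum of the positive parts, and apply the Mecke formula. Under it, $I$ has the law of $T$. With the substitution $y=\ln(s_k/s)$,
\begin{align*}
\varepsilon&\le\sum_k\E\Big[\Lambda_k(s_k)\int_0^{h_k}(h_k-y)\,\delta_ke^{\delta_ky}\,\mathrm dy\Big]\\
&=\sum_k\E\Big[\Lambda_k(s_k)\Big(\frac{e^{\delta_kh_k}-1}{\delta_k}-h_k\Big)\Big]
\le\sum_kC(\delta_k)\,\E\Lambda_k(T).
\end{align*}
Since $\E\Lambda(T)\le\E\Lambda(S_1)=1$, this proves \eqref{eq:eps}. With equal exponents, $\E e^{-tT}\le\exp(-a\Gamma(1-\delta)t^\delta)$, and so
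\[
\E\Lambda(T)=\frac a{\Gamma(\delta)}\int_0^\infty t^{\delta-1}\,\E e^{-tT}\,\mathrm dt\le\frac{\sin\pi\delta}{\pi\delta}.
\]

It remains to show that $C(\delta)\le1/5$ for $0<\delta<1$. Put $\ell=\ln(1+g)$, $h=\ln\psi(g)$ and $r=g/\psi(g)$. Then
\[
\psi(g)=\frac{\ell}{1-e^{-\ell}}\le e^{\ell/2},\qquad r=\frac{2\cosh\ell-2}{\ell}\ge r_0:=\ell+\frac{\ell^3}{12}.
\]
Because $e^t-1-t\le t^2e^t/2$ for $t\ge0$, it suffices to bound $\frac12\delta h^2r^{-\delta}$.

If $\ell\le2$, then $r_0\le8/3<e$, so $\delta r_0^{-\delta}$ increases with $\delta\in(0,1]$. Therefore
\[
\frac12\delta h^2r^{-\delta}\le\frac{\ell^2}{8r_0}=\frac{\ell}{8(1+\ell^2/12)}\le\frac3{16}.
\]
If $\ell\ge2$, then
\[
\ln g=\psi(g)-\frac{\ell}{e^\ell-1}+\ln(1-e^{-\ell})\ge e^h-0.46.
\]
Hence
\[
\ln r=\ln g-h\ge0.54+\frac{h^2}2+\frac{h^3}6\ge0.95\,h^2,
\]
where the last step uses $\max_{h\ge0}(0.45h^2-h^3/6)=0.486$. Finally, $\delta r^{-\delta}\le1/(e\ln r)$, so $\frac12\delta h^2r^{-\delta}\le1/(1.9e)<1/5$. \hfill$\square$

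\end{document}
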